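\documentclass[a4paper,11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openquestion}{Open question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\title{Winding of walks with arbitrary steps on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

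\begin{document}
\maketitle

\begin{abstract}
We count walks on $\Z^2$ with an arbitrary finite set of weighted steps by their length, their endpoints and their winding angle around a given point of the plane. Cutting the plane into two halves turns the problem into a scalar boundary value problem on the kernel curve. We solve it in terms of Riemann theta functions, whatever the genus and the singularities of the curve. For all winding numbers outside a bounded range the solution gives a convergent spectral expansion, which extends Budd's eigenvalue decomposition for simple walks. If each turn receives a weight $\lambda\neq1$ on the unit circle, the generating function by length and endpoint is algebraic precisely when $\lambda$ is a root of unity.

Two applications are given. For steps of height at most one, we count walks between points of the horizontal axis in cones whose angle is any multiple of $\pi$, with no symmetry assumption. For all step sets, we count closed loops with a fixed winding number.
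\end{abstract}

\section{Introduction}

The exact enumeration of planar lattice walks under geometric constraints is well developed for \emph{small} steps, meaning steps in $\{-1,0,1\}^2$, where it rests on the uniformization of an elliptic curve \cite{FIM}. Far less is known once longer steps are allowed \cite{BBM}. The same divide is visible in the study of winding angles. Their limit law is known for very general step distributions \cite{Bel}, whereas exact results have been confined to small steps.

Budd \cite[Theorem 1]{Budd} counted simple diagonal walks between two points on the axes with a prescribed winding angle, possibly confined to an angular interval, by diagonalizing a commuting family of operators. Elvey Price \cite{EP20} found theta function expressions for four lattices (Kreweras, triangular, square and king), with a starting point next to the centre of winding. He later treated all non-singular weighted small-step models in cones made of any number of quadrants \cite{EP22}. Kenyon and Wilson \cite{KW} computed the Green's function of the simple walk on a branched double cover of $\Z^2$. Closely related are walks on the slit plane \cite{BMS}, whose generating function Bousquet-M\'elou \cite{BM} proved to be algebraic whenever the steps have height at most one.

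In this paper we remove all restrictions on the size and the symmetry of the steps in the enumeration by winding angle. We start with some definitions.

Fix a finite set $\mathcal S\subset\Z^2$ of steps with weights $\rho_s>0$, and put $\rho_s=0$ for $s\notin\mathcal S$. We assume that $\mathcal S$ lies in no closed half-plane through the origin, since otherwise no walk can circle a point. With $z^v=x^{v_1}y^{v_2}$ we set
\[
P(x,y)=\sum_{s}\rho_sz^s,\qquad K(x,y)=1-tP(x,y),\qquad 0<t<1/P(1,1).
\]
A walk $w=(w_i)_{i=0}^{|w|}$ has weight $\wt(w)=t^{|w|}\prod_i\rho_{w_i-w_{i-1}}$. Unconstrained walks from $u$ to $v$ thus have generating function $g(v-u)=[z^{v-u}]K^{-1}$.

The centre of winding is an arbitrary point $o\in\R^2$, which after a translation lies in $(-1,0]^2$. If the polygonal line through $w$ avoids $o$, we let $\theta^w_i$ be the angle that it sweeps around $o$ up to time $i$, and $\theta^w=\theta^w_{|w|}$. Taking arguments in $[0,2\pi)$, the \emph{index} $\ind(w)\in\Z$ is defined by
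\[
\theta^w=\arg(w_{|w|}-o)-\arg(w_0-o)+2\pi\ind(w).
\]
Let $W^{(n)}(u,v)$ be the total weight of the walks from $u$ to $v$ that avoid $o$ and have index $n$, and put
\[
W_\lambda(u,v)=\sum_{n\in\Z}\lambda^nW^{(n)}(u,v),\qquad \lambda=e^{2\pi ib}.
\]
The sum converges for $\lambda$ near the unit circle. As a matrix, $W_\lambda=(I-T_\lambda)^{-1}$, where $T_\lambda(a,a')=t\rho_{a'-a}\lambda^{\ind(a,a')}$ if the segment $[a,a']$ avoids $o$, and $T_\lambda(a,a')=0$ otherwise.

\paragraph{Main result}
The solution is simplest if each step is drawn as a \emph{hook}, a horizontal segment followed by a vertical one, and the winding is measured around $(-\frac12,-\frac12)$. The index of a step is then
\[
h(a,a')=\one_{\{a'_1\ge0\}}\bigl(\one_{\{a'_2\ge0\}}-\one_{\{a_2\ge0\}}\bigr),
\]
and we set $H_\lambda(a,a')=t\rho_{a'-a}\lambda^{h(a,a')}$ and $G_\lambda=(I-H_\lambda)^{-1}$. The two conventions disagree on finitely many steps only. Hence $V_\lambda=T_\lambda-H_\lambda$ is an explicit matrix supported on $B\times B$, for a finite set $B$ that depends only on $\mathcal S$ and $o$. We write $\eps(v)=+1$ if $v_2\ge0$ and $\eps(v)=-1$ otherwise.

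Let $[-d'_-,d'_+]\times[-d_-,d_+]$ be the smallest rectangle containing $\mathcal S$, with sides $d'=d'_-+d'_+$ and $d=d_-+d_+$. The \emph{kernel curve} $\mathcal C\subset\mathbb P^1\times\mathbb P^1$ is the zero locus of $x^{d'_-}y^{d_-}K$. We call $t$ \emph{regular} if this polynomial is square-free and has no non-constant factor in $\C[x]$. All but finitely many $t$ are regular. Indeed, a repeated factor makes $1/t$ a critical value of $P$, and a factor $x-x_0$ requires $[y^{d_+}]P(x_0,y)=0$ and $[y^0]P(x_0,y)=1/t$.

For regular $t$ let $\cR$ be the normalization of $\mathcal C$, a compact Riemann surface that may be disconnected. Choose $r_1<r<r_2$ near $1$ such that, for $x$ in \emph{the annulus} $r_1\le|x|\le r_2$, we have $tP(|x|,1)<1$ and $K(x,\cdot)$ has $d$ distinct roots in $\C^*$. None of these roots has modulus one. For $\varrho\in[r_1,r_2]$ define the contours
\[
\Gamma_\pm(\varrho)=\{p\in\cR:\ |x_p|=\varrho,\ |y_p|^{\pm1}>1\},\qquad \Gamma_\pm=\Gamma_\pm(r),
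\]
oriented by increasing $\arg x$. We will use the differentials and the divisor
\begin{gather}
\omega=\frac{\rmd x}{xy\,\partial_yK},\qquad
S_1(p,q)=\frac{K(x_q,y_p)}{(x_q-x_p)(y_p-y_q)}\,\frac{\rmd x_q}{\partial_yK(x_q,y_q)},\label{eq:S1}\\
D=d_-\,(y)_0+(d_+-1)\,(y)_\infty-(x)_\infty,\notag
\end{gather}
where $(\cdot)_0$ and $(\cdot)_\infty$ denote the divisors of zeros and of poles.

For a path $\gamma$ on $\cR$, let $\langle\gamma\rangle$ be the number of times that it crosses $\Gamma_+$ towards $|x|<r$, minus the number of crossings in the other direction. On each component of $\cR$ choose a canonical homology basis $(\mathfrak a_j,\mathfrak b_j)$ in which the part of $\Gamma_+$ on that component is a combination $\sum_jU_j\mathfrak a_j$. Then $\langle\mathfrak a_j\rangle=0$ and $\langle\mathfrak b_j\rangle=U_j$. Let $\vec\omega$ be the vector of normalized holomorphic differentials and $\vartheta$ the Riemann theta function (Appendix \ref{sec:theta}). Given a vector $e$, we set
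\begin{equation}\label{eq:Theta}
\Theta_\lambda(p,q)=\lambda^{\langle\gamma\rangle}\,
\frac{\vartheta\bigl(e+bU+\int_\gamma\vec\omega\bigr)\,\vartheta(e)}{\vartheta\bigl(e+\int_\gamma\vec\omega\bigr)\,\vartheta(e+bU)}
\end{equation}
for any path $\gamma$ from $q$ to $p$. By \eqref{eq:quasi} this depends neither on $\gamma$ nor on the choice of $b$.

Suppose that $\mathcal C$ is smooth, as is the case for small steps \cite[Section 2]{EP22} and for generic weights on a full rectangle. Then $\cR$ has genus $(d-1)(d'-1)$. We let $e$ represent the point $\kappa-D$ of the Jacobian, where $\kappa$ is Riemann's divisor class, and put
\begin{equation}\label{eq:smooth}
S_\lambda(p,q)=S_1(p,q)\,\Theta_\lambda(p,q),\qquad \tau_0(\lambda)=\vartheta(e+bU).
\end{equation}
If $\mathcal C$ is singular, $S_\lambda$ and $\tau_0$ are given by finite determinants of such expressions, see \eqref{eq:general}. In either case we define
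\[
\tau(\lambda)=\tau_0(\lambda)\,\det\bigl(I-G_\lambda(B,B)V_\lambda\bigr).
\]

\begin{theorem}\label{thm:main}
Let $u,v\in\Z^2\setminus\{o\}$. In (i) and (ii), let $t$ be regular.
\begin{itemize}
\item[(i)] The functions $G_\lambda(u,v)$ and $W_\lambda(u,v)$ extend meromorphically to $\lambda\in\C^*$, where
\begin{align}
G_\lambda(u,v)&=g(v-u)+\eps(u)\eps(v)\frac{1-\lambda^{-1}}{(2\pi i)^2}
\int_{p\in\Gamma_{\eps(v)}(r_1)}\int_{q\in\Gamma_{-\eps(u)}(r_2)}S_\lambda(p,q)\,z^u(q)\,z^{-v}(p)\,\omega(p),\label{eq:G}\\
W_\lambda(u,v)&=G_\lambda(u,v)+G_\lambda(u,B)V_\lambda\bigl(I-G_\lambda(B,B)V_\lambda\bigr)^{-1}G_\lambda(B,v).\label{eq:W}
\end{align}
Moreover, $W_\lambda(u,v)$ is a rational function of $\lambda$ and of finitely many quotients of the form $\partial^\nu\vartheta(e'+bU)/\vartheta(e+bU)$, where the $e'$ are constant vectors and the $\nu$ are multi-indices.

\item[(ii)] The functions $\tau(\lambda)$ and $\tau(\lambda)W_\lambda(u,v)$ are holomorphic on $\C^*$. There exist $n_0$ and radii $R_j\to\infty$, independent of $u$ and $v$, such that
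\begin{equation}\label{eq:spectral}
W^{(n)}(u,v)=-\lim_{j\to\infty}\sum_{\substack{\tau(\mu)=0\\1<|\mu|<R_j}}\Res_{\lambda=\mu}\frac{W_\lambda(u,v)}{\lambda^{n+1}}\qquad\text{for all }n\ge n_0.
\end{equation}
A simple zero $\mu$ contributes $\mu^{-n}\psi^*_\mu(u)\psi_\mu(v)$, where $\psi_\mu T_\mu=\psi_\mu$ and $T_\mu\psi^*_\mu=\psi^*_\mu$. For $n\le-n_0$ the same holds with the opposite sign in \eqref{eq:spectral} and the zeros in $R'_j<|\mu|<1$, for some $R_j'\to0$.

\item[(iii)] If $\lambda\neq1$ is a root of unity, then $W_\lambda(u,v)$ is algebraic in $t$, and the complete generating function $\sum_vW_\lambda(u,v)x^{v_1}y^{v_2}$ is algebraic in $t,x,y$. If $|\lambda|=1$ and $\lambda$ is not a root of unity, then the complete generating function is transcendental.
\end{itemize}
\end{theorem}

The sizes of the determinants involved do not depend on $u$ and $v$. The finitely many irregular values of $t$ are recovered by continuity. Part (iii) implies that the walks from $u$ to $v$ whose index lies in a given class modulo $m$ are counted by $\frac1mW_1(u,v)$ plus an algebraic series. It extends to all step sets the algebraicity phenomenon of \cite[Corollary 20]{Budd} and \cite{EP20}.

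The series in \cite[Theorem 1(i)]{Budd} are the $W^{(n)}(u,v)$ for diagonal steps, $o=(0,0)$ and $u,v$ on the axes. The shape of the eigenvalues found there is a feature of genus one. For small steps $U=1$, and the zeros of $\tau_0$ are simple and form a geometric progression. By \eqref{eq:quasi}, the residues of $S_\lambda$ at these zeros are proportional to $e^{-2\pi im\int_\gamma\vec\omega}$, $m\in\Z$, times a fixed kernel. In higher genus the progression is replaced by the zeros of a theta function along a line in the Jacobian.

\paragraph{Application: Cones}
Let $o=(0,0)$. For an interval $I$, write $W^{(\alpha,I)}(u,v)$ for the total weight of the walks from $u$ to $v$ that avoid $o$ and have $\theta^w=\alpha$ and $\theta_i^w\in I$ for all $i$.

\begin{corollary}\label{cor:cones}
Suppose that $\mathcal S\subset\Z\times\{-1,0,1\}$ and that $u,v\neq o$ lie on the horizontal axis. Let $I=(\beta_-,\beta_+)$ with $\beta_\pm\in\pi\Z$ and $\beta_+-\beta_-=m\pi$. If $0,\alpha\in I$ and $\alpha\in\arg v-\arg u+2\pi\Z$, then
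\[
W^{(\alpha,I)}(u,v)=\frac1m\sum_{j=1}^{m-1}\bigl(e^{-ij\alpha/m}-e^{-ij(2\beta_+-\alpha)/m}\bigr)\,e^{ij(\arg v-\arg u)/m}\,W_{e^{2\pi ij/m}}(u,v).
\]
In particular, this series is algebraic in $t$.
\end{corollary}

The steps may be arbitrarily long horizontally and need not be symmetric. The case $m=2$ is a slit plane, as in \cite{BM}. For small steps the corollary overlaps with \cite{Budd,EP20,EP22}.

\paragraph{Application: Loops}
For $n\ne0$ let $L_n$ be the sum of $\wt(w)/|w|$ over the closed walks $w$ of index $n$ that avoid $o$, with any starting point.

\begin{theorem}\label{thm:loops}
For regular $t$ there is an integer $k$ such that
\[
\exp\Bigl(-\sum_{n\neq0}L_n(\lambda^n-1)\Bigr)=\lambda^k\,\frac{\tau(\lambda)}{\tau(1)}\qquad\text{for }|\lambda|=1.
\]
For every $n\ge1$ we have $L_n=\frac1n\sum_{|\mu|>1}\mu^{-n}$ and $L_{-n}=\frac1n\sum_{|\mu|<1}\mu^{n}$, where $\mu$ runs over the zeros of $\tau$ with multiplicity.
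\end{theorem}

For the simple walk around a face, Budd \cite[Section 5]{Budd} found $L_n=\frac1n\,\mathfrak q^{2n}/(1-\mathfrak q^{4n})$, with $\mathfrak q$ the nome of modulus $4t$. This corresponds to the zeros $\mu\in\mathfrak q^{4\Z+2}$.

\paragraph{Discussion}
The idea of cutting the domain into pieces and gluing their generating functions on the kernel curve is taken from \cite{EP20,EP22}, which use wedges and quadrants. With large steps a quadrant leaves too many unknown boundary series. Two half-planes lead instead to a matrix Wiener--Hopf problem that the kernel curve diagonalizes. Solving such problems on a Riemann surface by theta functions is a classical technique, see \cite{Zve,Kor,KAMR}. It has been applied to block Toeplitz determinants \cite{IJK} and to periodic dimer models \cite{BB}. Integrals over the kernel curve also solve diffraction problems on the square lattice \cite{SK}. Finite-rank corrections like \eqref{eq:W} are used in \cite{KW}.

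In two respects our results are weaker than those available for the simple walk. The expansion \eqref{eq:spectral} is proved only for $|n|\ge n_0$, and we do not claim that the zeros of $\tau$ are real or simple. The remaining $W^{(n)}$ have to be extracted from \eqref{eq:W} as Laurent coefficients. Furthermore, we can impose walls only if the walk cannot jump over them.

\begin{openquestion}
Is there a comparable formula for $W^{(\alpha,I)}$ when the steps can jump over the walls?
\end{openquestion}

\section{Winding angle of walks with arbitrary endpoints}

Throughout this section $t$ is regular.

\subsection{A boundary value problem on the kernel curve}

Let $\cR_\inn=\{|x|<r\}$ and $\cR_\out=\{|x|>r\}$. A \emph{pair} $\Phi=(\Phi_\inn,\Phi_\out)$ consists of meromorphic functions on neighbourhoods of the closures of these two sets. Its \emph{jump} is
\[
J\Phi=\Phi_\inn-\Phi_\out\ \text{ on }\Gamma_-,\qquad J\Phi=\lambda^{-1}\Phi_\inn-\Phi_\out\ \text{ on }\Gamma_+.
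\]
A pair with zero jump is called a \emph{$\lambda$-function}, and $\lambda$-differentials are defined in the same way.

By Lagrange interpolation in the fibres of $x$, each member of a pair can be written uniquely as $\sum_{j=-d_-}^{d_+-1}c_j(x)y^j$ with meromorphic $c_j$. We call it \emph{admissible} over $x_0\in\mathbb P^1$ if all $c_j$ are holomorphic at $x_0$ and, in case $x_0=\infty$, vanish there. Over the annulus this just means that the function is holomorphic. A pair is admissible if both members are admissible everywhere.

We abbreviate $\one_\pm=\one_{\{\eps(u)=\pm1\}}$.

\begin{lemma}\label{lem:bvp}
For $|\lambda|=1$ and $u\in\Z^2$ there is exactly one admissible pair $\Phi^u$ whose jump is $-\one_+z^u$ on $\Gamma_-$ and $\one_-z^u$ on $\Gamma_+$. With $\eps=\eps(v)$ we have
\begin{equation}\label{eq:single}
G_\lambda(u,v)=g(v-u)-\eps\,\frac{1-\lambda^{-1}}{2\pi i}\int_{\Gamma_\eps}\Phi^u_\inn\,z^{-v}\omega .
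\end{equation}
\end{lemma}

\begin{proof}
On the space of functions $f$ with $\sum_v|f(v)|r^{v_1}<\infty$, the map $f\mapsto fH_\lambda$ has norm at most $tP(r,1)<1$. So $f=G_\lambda(u,\cdot)$ is the only solution of $f=\delta_u+fH_\lambda$ in this space.

Put $F^\pm=\sum_{\eps(v)=\pm1}f(v)z^v$. The equation says that $K(F^++F^-)$ agrees with $z^u$ in the negative powers of $x$, and that $K(\lambda^{-1}F^++F^-)$ agrees with $(\lambda^{-1}\one_++\one_-)z^u$ in the other powers. Equivalently,
\begin{equation}\label{eq:kernel}
KF^+=\one_+z^u+A_L+A_R,\qquad KF^-=\one_-z^u-A_L-\lambda^{-1}A_R,
\end{equation}
for series $A_L$ and $A_R$ that contain only negative, respectively non-negative, powers of $x$. By the first identity their exponents of $y$ are at least $-d_-$, and by the second they are at most $d_+-1$. For $f=G_\lambda(u,\cdot)$ the series converge for $x$ in the annulus, so $\Phi^u=(A_R,-A_L)$ is an admissible pair. As $F^\pm$ converges on $\Gamma_\mp$, where $K=0$, the identities \eqref{eq:kernel} give the stated jump.

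Conversely, let $(A_R,-A_L)$ be any admissible pair with this jump, and define $F^\pm$ by \eqref{eq:kernel}. For $|x|=r$ the roots of $K$ are simple and $K$ has a pole of order exactly $d_-$ at $y=0$. Hence $F^+$ is holomorphic in $|y|\le1$. Similarly, $F^-$ is holomorphic in $|y|\ge1$ and vanishes at $y=\infty$. Both are holomorphic near the torus $|x|=r$, $|y|=1$. Their coefficients therefore form a solution $f$ in the above space, which proves uniqueness.

It remains to extract coefficients. If $Y$ is a Laurent polynomial in $y$ with coefficients holomorphic in the annulus, the residue theorem in $y$ gives, for $\eps=\pm1$,
\begin{equation}\label{eq:extract}
[z^v]\frac YK=-\frac{\eps}{2\pi i}\int_{\Gamma_\eps}Yz^{-v}\omega-\frac{\eps}{2\pi i}\oint_{|x|=r}\Bigl(\Res_{y^\eps=\infty}\frac{Yz^{-v}}{K}\frac{\rmd y}{y}\Bigr)\frac{\rmd x}{x}.
\end{equation}
Take $\eps=\eps(v)$ and $Y=KF^\eps-z^u$. By the range of exponents, $Yz^{-v}/K\to0$ as $y^\eps\to\infty$, so the last term vanishes. Finally, \eqref{eq:kernel} and the jump condition give
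\begin{equation}\label{eq:onGamma}
KF^\eps-z^u=(1-\lambda^{-1})\Phi^u_\inn\quad\text{on }\Gamma_\eps,
\end{equation}
where $KF^\eps$ is evaluated as a Laurent polynomial in $y$. This proves \eqref{eq:single}.
\end{proof}

Integrals over $\Gamma_\pm$ can be computed by residues. Let $\xi$ be a meromorphic $\lambda$-differential without poles on $\Gamma_\pm$, and let $I_\pm=\frac1{2\pi i}\int_{\Gamma_\pm}\xi_\inn$. The residue theorem on $\cR_\inn$ and on $\cR_\out$ reads
\begin{equation}\label{eq:residues}
I_++I_-=\sum_{\cR_\inn}\Res\xi,\qquad \lambda^{-1}I_++I_-=-\sum_{\cR_\out}\Res\xi.
\end{equation}
For $\lambda\neq1$ this expresses $I_\pm$ as a combination of residues with coefficients in $\Q(\lambda)$.

\subsection{The kernel $S_\lambda$}

For $q$ over the annulus, $K(x_q,y)/(y-y_q)$ is a Laurent polynomial in $y$ with exponents in $[-d_-,d_+-1]$. It vanishes at the other roots of $K(x_q,\cdot)$. Hence the function $S_1(\cdot,q)$ of \eqref{eq:S1} is admissible except for a simple pole at $q$, with principal part $\rmd x_q/(x_q-x)$. We now construct a $\lambda$-function with the same properties.

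The admissible functions form a sheaf on $\mathbb P^1$ isomorphic to $\mathcal O(-1)^{d}$. It is a subsheaf of $x_*\mathcal O_\cR(D)$ of the same rank, so the quotient has finite length $\delta$. In other words, a function with divisor $\ge-D$ is admissible if and only if it is annihilated by $\delta$ linear forms $\ell_1,\dots,\ell_\delta$. Each $\ell_i$ involves finitely many Laurent coefficients in a single fibre of $x$, which does not lie over the annulus.

Since $\mathcal O(-1)$ has no cohomology, we have $H^1(\cR,\mathcal O(D))=0$, and $(\ell_i)$ maps $H^0(\cR,\mathcal O(D))$ isomorphically onto $\C^\delta$. By Riemann--Roch,
\[
\delta=(d-1)d'-d+\sum(1-\mathfrak g),
\]
where the sum is over the genera $\mathfrak g$ of the components of $\cR$. In particular $\delta=0$ when $\mathcal C$ is smooth.

Choose points $p_1,\dots,p_\delta$ in general position, not over the annulus, so that $H^0(\cR,\mathcal O(D))$ has a basis with $\varphi_j(p_k)=\one_{\{j=k\}}$. The divisor $N=D-\sum_jp_j$ has $h^0(N)=h^1(N)=0$, so it has degree $\mathfrak g-1$ on each component. On each component let $e$ represent $\kappa-N$. Then $\vartheta(e)\ne0$ by Riemann's theorem. Set
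\[
\Sigma(p,q)=S_1(p,q)-\sum_j\varphi_j(p)\,S_1(p_j,q).
\]
As a function of $p$ this has divisor $\ge-N-q$, so it vanishes on the components that do not contain $q$. On the component of $q$ its divisor is $Q-N-q$, where $Q$ is the unique effective divisor equivalent to $N+q$. By Riemann's theorem, $Q$ is the zero divisor of $\vartheta(e+\int_q^p\vec\omega)$. Thus $\Sigma(p,q)E(p,q)/\vartheta(e+\int_q^p\vec\omega)$, with $E$ the prime form, has divisor and multipliers in $p$ that do not depend on $q$. It follows that
\begin{equation}\label{eq:szego}
\Sigma(p,q)=f_1(p)f_2(q)\,\frac{\vartheta(e+\int_q^p\vec\omega)}{E(p,q)},
\end{equation}
where $f_1$ and $f_2$ are meromorphic on the universal cover and holomorphic over the annulus.

We twist these objects by \eqref{eq:Theta}, taking $\Theta_\lambda=0$ between different components:
\[
\Sigma_\lambda=\Sigma\,\Theta_\lambda,\qquad
\varphi_{j,\lambda}=\varphi_j\,\Theta_\lambda(\cdot,p_j)=-\Res_{q=p_j}\Sigma_\lambda(\cdot,q),\qquad
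M_\lambda=\bigl(\ell_i\varphi_{j,\lambda}\bigr)_{i,j}.
\]
The matrix $M_1$ is invertible, so $\det M_\lambda$ is a non-zero meromorphic function on $\C^*$. The general definition is
\begin{equation}\label{eq:general}
S_\lambda(p,q)=\frac{1}{\det M_\lambda}\det\begin{pmatrix}\Sigma_\lambda(p,q)&\bigl(\varphi_{j,\lambda}(p)\bigr)_j\\[2pt] \bigl(\ell_i\Sigma_\lambda(\cdot,q)\bigr)_i&M_\lambda\end{pmatrix},\qquad
\tau_0(\lambda)=\det M_\lambda\prod\vartheta(e+bU),
\end{equation}
with the product over the components of $\cR$. For $\delta=0$ this is \eqref{eq:smooth}. At $\lambda=1$ it returns \eqref{eq:S1}, because $\ell_iS_1(\cdot,q)=0$. We call $\lambda$ \emph{generic} if $\det M_\lambda$ and all $\vartheta(e+bU)$ are finite and non-zero. Only a discrete set is excluded.

\begin{lemma}\label{lem:cauchy}
Let $\lambda$ be generic and let $\phi$ be holomorphic near $\Gamma=\Gamma_+\cup\Gamma_-$. In the following integrals $q$ lies on the outer side of $\Gamma$.
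\begin{itemize}
\item[(i)] $\frac1{2\pi i}\int_\Gamma\Sigma_\lambda(\cdot,q)\phi(q)$ is the only pair with divisor $\ge-N$ and jump $\phi$.
\item[(ii)] $\frac1{2\pi i}\int_\Gamma S_\lambda(\cdot,q)\phi(q)$ is the only admissible pair with jump $\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
The factor $\lambda^{\langle\gamma\rangle}$ makes $\Sigma_\lambda(p,q)$ a $\lambda$-function of $p$ and a $\lambda^{-1}$-differential in $q$. The $p$-dependent denominator of $\Theta_\lambda$ cancels against \eqref{eq:szego}, and $\Theta_\lambda(q,q)=1$. So $\Sigma_\lambda(\cdot,q)$ has divisor $\ge-N-q$ and principal part $\rmd x_q/(x_q-x)$ at $q$. In the same way $\varphi_{j,\lambda}$ has divisor $\ge-N-p_j\ge-D$, and $\varphi_{j,\lambda}(p_k)=\one_{\{j=k\}}$. By construction $S_\lambda(\cdot,q)$ is annihilated by every $\ell_i$, so it is admissible except for the same pole at $q$. Existence now follows in both cases from the Sokhotski--Plemelj formula.

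For uniqueness, let $\psi$ be a $\lambda$-function with divisor $\ge-N$. On the component of a general point $q$, the quotient $\psi/\Sigma_\lambda(\cdot,q)$ is meromorphic. Its poles are bounded by the zero divisor of $\vartheta(e+bU+\int_q^p\vec\omega)$, which is the only effective divisor in its class. The quotient is therefore constant, and since it vanishes at $q$, we get $\psi=0$. Consequently any $\lambda$-function with divisor $\ge-D$ is a combination of the $\varphi_{j,\lambda}$. If it is admissible, it vanishes because $\det M_\lambda\neq0$.
\end{proof}

For generic $\lambda$ on the unit circle, Lemmas \ref{lem:bvp} and \ref{lem:cauchy} give
\[
\Phi^u(p)=-\frac{\eps(u)}{2\pi i}\int_{\Gamma_{-\eps(u)}}S_\lambda(p,q)z^u(q).
\]
Substituting this in \eqref{eq:single} and separating the contours proves \eqref{eq:G}. The right-hand side of \eqref{eq:G} is meromorphic on $\C^*$ and provides the continuation.

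For $|\lambda|=1$ the resolvent identity $W_\lambda=G_\lambda+G_\lambda V_\lambda W_\lambda$ shows that $I-G_\lambda(B,B)V_\lambda$ has the inverse $I+W_\lambda(B,B)V_\lambda$. Solving the identity for $W_\lambda$ yields \eqref{eq:W}.

\subsection{Analytic structure in $\lambda$}

\begin{lemma}\label{lem:minors}
The product of $\tau(\lambda)$ with any finite minor of $W_\lambda$, including the empty one, is holomorphic on $\C^*$ and is bounded by $\exp(O(1+\log^2|\lambda|))$.
\end{lemma}

\begin{proof}
Say that a kernel is \emph{controlled} by a function if the product of the function with each minor of the kernel has these two properties, locally uniformly in the arguments.

By \eqref{eq:szego} and Fay's identity \eqref{eq:fay}, a minor of $\Sigma_\lambda$ on one component equals $\vartheta(e+bU+\zeta)/\vartheta(e+bU)$ for some $\zeta$, times a power of $\lambda$, times a factor independent of $\lambda$. Hence $\Sigma_\lambda$ is controlled by $\prod\vartheta(e+bU)$, away from its poles in $p$ and $q$.

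Determinants are multilinear, so control persists under three operations: taking contour integrals (in particular Laurent coefficients) in either argument, forming linear combinations of rows or columns with coefficients in $\C[\lambda^{\pm1}]$, and adding a kernel with entries in $\C[\lambda^{\pm1}]$. Moreover, a minor of the Schur complement of a finite block $M$ equals a minor of the full kernel divided by $\det M$. Passing to the Schur complement therefore multiplies the controlling function by $\det M$.

By \eqref{eq:general}, $S_\lambda$ is such a Schur complement and is controlled by $\tau_0$. By \eqref{eq:G}, so is $G_\lambda$. Finally, by \eqref{eq:W}, $W_\lambda$ is the Schur complement of the lower right block in
\[
\begin{pmatrix}G_\lambda&-G_\lambda(\cdot,B)V_\lambda\\G_\lambda(B,\cdot)&I-G_\lambda(B,B)V_\lambda\end{pmatrix},
\]
so it is controlled by $\tau$.
\end{proof}

Let $\cK$ be the field of meromorphic functions on $\C^*$ generated over $\C$ by $\lambda$ and by the quotients $\partial^\nu\vartheta(e'+bU)/\vartheta(e+bU)$, for all components, vectors $e'$ and multi-indices $\nu$.

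\begin{lemma}\label{lem:field}
The functions $\det M_\lambda$, $G_\lambda(u,v)$ and $W_\lambda(u,v)$ belong to $\cK$.
\end{lemma}

\begin{proof}
By \eqref{eq:Theta} and \eqref{eq:szego}, the iterated Laurent coefficients of $\Sigma_\lambda$ at any two points lie in $\cK$. The same then holds for the entries of $M_\lambda$ and for the iterated Laurent coefficients of $S_\lambda$.

Apart from $q=p$, the poles of $S_\lambda(p,q)z^u(q)$ in $q$ lie in a fixed finite set. Apply \eqref{eq:residues}, with $\lambda^{-1}$ in place of $\lambda$, to the inner integral of \eqref{eq:G}. The result is a $\Q(\lambda)$-combination of $z^u(p)$ and of finitely many $\lambda$-functions of $p$ whose Laurent coefficients lie in $\cK$. The outer integral of $z^{u-v}\omega$ does not depend on $\lambda$, and the other outer integrals lie in $\cK$ by \eqref{eq:residues}. So $G_\lambda(u,v)\in\cK$, and \eqref{eq:W} gives the claim for $W_\lambda$.
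\end{proof}

To sum the residues in \eqref{eq:spectral} we need large circles that keep away from the poles. They are supplied by the recurrence of linear flows on a torus.

\begin{lemma}\label{lem:circles}
Given finitely many non-zero elements of $\cK$, there are radii $R_j\to\infty$ such that, on the circles $|\lambda|=R_j$, the reciprocal of each of these elements is bounded by a power of $R_j$. The same is true of each generator of $\cK$, uniformly for $e'$ in a compact set. The analogous statement holds with radii tending to $0$.
\end{lemma}

\begin{proof}
We view the generators as $1$-periodic functions of $b$. Write each given element as a quotient of polynomials in the generators, and let $\Pi$ be the product of the numerators. It suffices to bound the generators from above and $\Pi$ from below.

On each component write $iU=\Omega\xi+\eta$ with real vectors $\xi,\eta$, where $\Omega$ is the period matrix. For real $s$, \eqref{eq:char} gives
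\begin{equation}\label{eq:flow}
\frac{\partial^\nu\vartheta(e'+(b+is)U)}{\vartheta(e+(b+is)U)}
=e^{-2\pi is\,\xi\cdot(e'-e)}\,\frac{(\partial-2\pi is\xi)^\nu\vartheta[s\xi,s\eta](e'+bU)}{\vartheta[s\xi,s\eta](e+bU)}.
\end{equation}
The quotients $\partial^{\nu'}\vartheta[s\xi,s\eta](e'+bU)/\vartheta[s\xi,s\eta](e+bU)$ depend on $s$ only through $(s\xi,s\eta)$ modulo integers. We can therefore write $\Pi$ as a finite sum
\[
\Pi(b+is)=\sum_{(\sigma,k)}e^{\sigma s}s^k\,\phi_{\sigma,k}(b,s\varpi)
\]
over distinct $(\sigma,k)\in\R\times\Z_{\ge0}$. Here $s\mapsto s\varpi$ is a linear flow on a torus, which records the characteristics $(s\xi,s\eta)$ and the phases of the exponentials. Each $\phi_{\sigma,k}$ is meromorphic and $1$-periodic in $b$, and jointly continuous away from the zeros of the denominators in \eqref{eq:flow}.

Discard the terms that vanish for all $b$ and $s$. Among the others, take the one for which $e^{\sigma s}|s|^k$ dominates as $s\to-\infty$, and choose $s_0$ with $\phi_{\sigma,k}(\cdot,s_0\varpi)\not\equiv0$. There is a horizontal line in the $b$-plane on which neither this function nor any denominator $\vartheta[s_0\xi,s_0\eta](e+bU)$ vanishes. By recurrence there are $s_j\to-\infty$ with $s_j\varpi\to s_0\varpi$. Uniformly on the line we then have $|\Pi(b+is_j)|\asymp e^{\sigma s_j}|s_j|^k$, while \eqref{eq:flow} is at most $e^{O(|s_j|)}$. The translates of the line by $is_j$ are the required circles. For small radii, let $s\to+\infty$ instead.
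\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i) and (ii)}

Formulas \eqref{eq:G} and \eqref{eq:W} were proved above, and Lemma \ref{lem:field} completes part (i). The holomorphy in part (ii) is contained in Lemma \ref{lem:minors}.

Apply Lemma \ref{lem:circles} to $\det M_\lambda$ and $\det(I-G_\lambda(B,B)V_\lambda)$. On the resulting circles, \eqref{eq:general} shows that $S_\lambda(p,q)$ is bounded by a power of $R_j$, uniformly on the contours of \eqref{eq:G}. Hence $|W_\lambda(u,v)|\le C_{u,v}R_j^{n_0-1}$ for some $n_0$ independent of $u$ and $v$. Moving the contour in
\[
W^{(n)}(u,v)=\frac1{2\pi i}\oint_{|\lambda|=1}W_\lambda(u,v)\,\lambda^{-n-1}\,\rmd\lambda
\]
to $|\lambda|=R_j$ proves \eqref{eq:spectral}. Negative $n$ are treated with the small circles.

At a simple zero $\mu$ of $\tau$, the entries and the $2\times2$ minors of $W_\lambda$ have at most simple poles, by Lemma \ref{lem:minors}. So the residue of $W_\lambda$ has rank at most one, and we write it as $-\mu\,\psi^*_\mu(u)\psi_\mu(v)$, with both factors zero if it vanishes. The identities $W_\lambda(I-T_\lambda)=(I-T_\lambda)W_\lambda=I$ involve only finite sums and so continue to all $\lambda$. Taking their residues at $\mu$ gives the equations for $\psi_\mu$ and $\psi^*_\mu$. \qed

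\section{Algebraicity}

We now prove Theorem \ref{thm:main}(iii). Let $|\lambda|=1$, $\lambda\neq1$, and let $t$ be regular. The pair
\[
\chi^u=\Bigl(\frac{\lambda}{1-\lambda}\,z^u,\ \Bigl(\frac{\lambda}{1-\lambda}+\one_+\Bigr)z^u\Bigr)
\]
has the same jump as $\Phi^u$. By Lemma \ref{lem:bvp}, $\Psi^u=\Phi^u-\chi^u$ is thus the only $\lambda$-function for which $\Psi^u+\chi^u$ is admissible. Equation \eqref{eq:onGamma} becomes
\begin{equation}\label{eq:Psi}
KF^\eps=(1-\lambda^{-1})\Psi^u_\inn\quad\text{on }\Gamma_\eps.
\end{equation}

By \eqref{eq:W}, $W_\lambda(u,\cdot)$ is a finite combination $\sum_ac_aG_\lambda(a,\cdot)$. We write $\mathbf F^\pm$, $\mathbf A$ and $\mathbf\Psi$ for the same combination of the functions $F^\pm$, $A_R$ and $\Psi^a$ that belong to the starting points $a$. The complete generating function is $\mathbf F=\mathbf F^++\mathbf F^-$. Adding the two identities \eqref{eq:kernel} gives
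\begin{equation}\label{eq:complete}
K\mathbf F=\sum_ac_az^a+(1-\lambda^{-1})\mathbf A.
\end{equation}

\subsection{Roots of unity}

Let $\lambda$ have order $m\ge2$. Let $\F_0$ be the countable field generated by the weights, and let $\F\subset\C$ be the algebraic closure of $\F_0(t)$. The surface $\cR$ and the functions $x,y$ are defined over $\F$.

Gluing $m$ copies of $\cR\setminus\Gamma_+$ cyclically along $\Gamma_+$ gives an unramified cover $\hat\cR\to\cR$. The $\lambda$-functions form an eigenspace of the deck group in the meromorphic functions on $\hat\cR$. Finite unramified covers of a complete curve over an algebraically closed field, and their morphisms, are unchanged by an algebraically closed extension of the field \cite[Expos\'e X, Corollaire 1.8]{SGA}. So $\hat\cR$ and its deck transformations are defined over $\F$.

The poles of $\Psi^u$ are bounded by a divisor supported at the zeros and poles of $x$ and $y$. The $\lambda$-functions obeying this bound form a finite-dimensional space with a basis defined over $\F$. On this space, the admissibility of $\Psi+\chi^u$ is a finite system of linear equations over $\F$, since it only concerns Laurent coefficients at points defined over $\F$. The system has exactly one solution. Therefore $\Psi^u$ is defined over $\F$.

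Now apply \eqref{eq:extract} to $Y=KF^\eps$ with $\eps=\eps(v)$, so that its left-hand side is $G_\lambda(u,v)$. By \eqref{eq:Psi} and \eqref{eq:residues}, the first term is a $\Q(\lambda)$-combination of residues of $\Psi^uz^{-v}\omega$, and so lies in $\F$. In the second term we may replace $Y$ by $z^u$, as we saw in the proof of Lemma \ref{lem:bvp}. This term is then the integral of a rational function in $\F(x)$ along a circle, which also lies in $\F$. Hence $G_\lambda(u,v)\in\F$. By \eqref{eq:W}, $W_\lambda(u,v)$ and the $c_a$ lie in $\F$ as well.

So for each regular $t$ that is transcendental over $\F_0$, some non-zero polynomial over $\F_0$ vanishes at $(t,W_\lambda(u,v))$. There are only countably many polynomials, so one of them serves for uncountably many $t$. By analyticity it serves for all $t$, and $W_\lambda(u,v)$ is algebraic.

By Lagrange interpolation, the coefficients of the powers of $y$ in $\mathbf A$ are algebraic over $\F(x)$. In view of \eqref{eq:complete}, the value $\mathbf F(t,x,y)$ is algebraic over $\F_0(t,x,y)$ for almost every point of $(0,1/P(1,1))\times\{|x|=|y|=1\}$. One non-zero polynomial relation then holds on a set of positive measure, and hence identically.

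\subsection{Other points of the unit circle}

Suppose that $\lambda$ is not a root of unity and that $\mathbf F$ is algebraic. For all but finitely many $t$, \eqref{eq:complete} shows that $\mathbf A$ is algebraic in $x$ and $y$. Then $\mathbf\Psi_\inn$ is an algebraic function of $x$.

The function $P$ is strictly convex and proper in the variables $(\log x,\log y)\in\R^2$. So the positive real solutions of $tP=1$ form a smooth closed curve on $\cR$ that surrounds $(r,1)$. It crosses $\Gamma_+$ exactly once, at a point $(r,y_+)$, and $\Gamma_-$ exactly once, at a point $(r,y_-)$. Analytic continuation around it multiplies $\mathbf\Psi_\inn$ by $\lambda^{\pm1}$. An algebraic function has finitely many branches, so $\mathbf\Psi$ vanishes along this curve. By \eqref{eq:Psi},
\begin{equation}\label{eq:vanish}
(K\mathbf F^\pm)(r,y_\pm)=0.
\end{equation}

We show that this fails for small $t$, with $r\in[\frac12,2]$. Let $\eps(u)=+1$. The other case is the same with the vertical direction reversed. Expand
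\[
K\mathbf F^+=\sum_{j,k}c_{j,k}(x)\,t^ky^{u_2+j}.
\]
Here $j$ runs over a fixed finite range, $j\le kd_+$, and $|c_{j,k}(r)|\le C^{k+1}$. Only steps of maximal height $d_+$ contribute to the terms with $j=kd_+$. Walks from $u$ made of such steps stay in the upper half-plane, avoid $o$ and have index $0$. Their generating function is $z^u/(1-t\sum_{s_2=d_+}\rho_sz^s)$, so the terms with $j=kd_+$ add up to $z^u$. Since $y_+\asymp t^{-1/d_+}$ as $t\to0$, we obtain
\[
(K\mathbf F^+)(r,y_+)=r^{u_1}y_+^{u_2}\bigl(1+O(t^{1/d_+})\bigr),
\]
which contradicts \eqref{eq:vanish}. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Walks restricted to an angular interval}

We follow the reflection argument of \cite[Lemma 15]{Budd}. In the absence of a mirror symmetry we read excursions backwards, a device that appears in \cite{BM}.

\begin{proof}[Proof of Corollary \ref{cor:cones}]
The steps have height at most one, so the winding angle cannot pass $\beta_\pm$ without taking this value at a vertex. Consider a walk for which this happens. Cut the part after the first such time at its visits to the horizontal axis. Each piece is either a step along the axis, which sweeps no angle because it avoids $o$, or an excursion into an open half-plane.

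Reversing the order of the steps of an excursion gives an excursion into the opposite half-plane. It has the same endpoints and weight, and sweeps the opposite angle. Doing this to every excursion defines a weight-preserving involution, which replaces $\theta^w$ by $2\beta_\pm-\theta^w$ according to the wall that is hit first.

The involution matches the walks that have $\theta^w\in\alpha+2\pi m\Z$ and hit a wall with all the walks that have $\theta^w\in2\beta_+-\alpha+2\pi m\Z$. The latter must hit a wall, because this class of angles misses $I$. Therefore $W^{(\alpha,I)}(u,v)$ is the total weight of the first class of angles minus that of the second.

Every walk from $u$ to $v$ has $\theta^w\equiv\alpha\equiv2\beta_+-\alpha$ modulo $2\pi$. For $\alpha'$ equal to $\alpha$ or $2\beta_+-\alpha$, the indicator of $\theta^w\in\alpha'+2\pi m\Z$ is thus $\frac1m\sum_{j=0}^{m-1}e^{ij(\theta^w-\alpha')/m}$. Summing over the walks gives the stated formula, as the two terms with $j=0$ cancel. Algebraicity follows from Theorem \ref{thm:main}(iii).
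\end{proof}

\section{Winding angle of loops}

\begin{proof}[Proof of Theorem \ref{thm:loops}]
We first treat hook walks. Let
\[
\Lambda(\lambda)=\sum_w\frac{\wt(w)}{|w|}\bigl(\lambda^{h(w)}-1\bigr),
\]
where $w$ runs over the non-empty closed walks and $h(w)$ is the sum of $h$ over the steps of $w$. A loop with $h(w)\neq0$ stays within distance $O(|w|)$ of the origin, so the sum converges absolutely near the unit circle. Take $\lambda$ generic on this circle, and let a dot denote $\lambda\partial_\lambda$. By cyclic symmetry, $h(w)/|w|$ may be replaced by the index of the last step, so that
\[
\dot\Lambda(\lambda)-\dot\Lambda(1)=\sum_u\bigl(X_u(\lambda)-X_u(1)\bigr),\qquad X_u(\lambda)=\sum_aG_\lambda(u,a)\dot H_\lambda(a,u).
\]
Only the points $u$ with $u_1\ge0$ and $-d_-\le u_2<d_+$ contribute.

Fix such a $u$. If $\eps(u)=+1$, then \eqref{eq:kernel} gives $X_u=-\lambda[z^u]KF^-=[z^u]A_R$, and we put $\Xi^u=\Phi^u+(z^u,0)$. If $\eps(u)=-1$, then $X_u=\lambda^{-1}[z^u]KF^+=\lambda^{-1}[z^u]A_R$, and we put $\Xi^u=\lambda^{-1}\Phi^u$. In both cases $X_u=[z^u]\Xi^u_\inn-\one_+$, and $\Xi^u$ is admissible, with jump $\lambda^{-1}z^u$ on $\Gamma_+$ and $0$ on $\Gamma_-$. By Lemma \ref{lem:cauchy}(ii),
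\[
\Xi^u_\inn(p)=\frac1{2\pi i}\int_{\Gamma_+(r_1)}S_\lambda(p,q)z^u(q)\qquad\text{for }|x_p|<r_1.
\]
For $q\in\Gamma_+(r_1)$ the difference $(S_\lambda-S_1)(\cdot,q)$ is admissible on all of $\cR_\inn$. It therefore has an expansion $\sum_uc_u(q)z^u$ that converges uniformly on $|x|\le r_1$. Hence $X_u(\lambda)-X_u(1)=\frac1{2\pi i}\int c_u(q)z^u(q)$, and summing over $u$ gives
\begin{equation}\label{eq:diag}
\dot\Lambda(\lambda)-\dot\Lambda(1)=\frac1{2\pi i}\int_{\Gamma_+(r_1)}(S_\lambda-S_1)(q,q).
\end{equation}

By \eqref{eq:general}, up to a term independent of $\lambda$, the integrand is
\[
(\Sigma_\lambda-\Sigma)(q,q)-\sum_{i,j}\varphi_{j,\lambda}(q)\,(M_\lambda^{-1})_{ji}\,\ell_i\Sigma_\lambda(\cdot,q).
\]
Expanding \eqref{eq:Theta} at the diagonal shows that the first term equals $-\vec\omega\cdot\nabla\log\vartheta(e+bU)$, again up to a term independent of $\lambda$. As $\int_{\Gamma_+}\vec\omega=U$ on each component, its contribution to \eqref{eq:diag} is $-\lambda\partial_\lambda\log\prod\vartheta(e+bU)$ plus a constant.

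For the second term, note that $\dot\varphi_{j,\lambda}$ has divisor $\ge-N$, since the values $\varphi_{j,\lambda}(p_k)$ are constant. Its jump is $(\varphi_{j,\lambda})_\out$ on $\Gamma_+$ and $0$ on $\Gamma_-$. Lemma \ref{lem:cauchy}(i) then gives
\[
(\dot M_\lambda)_{ij}=\frac1{2\pi i}\int_{\Gamma_+}\ell_i\Sigma_\lambda(\cdot,q)\,\varphi_{j,\lambda}(q).
\]
So the second term contributes $-\tr(M_\lambda^{-1}\dot M_\lambda)=-\lambda\partial_\lambda\log\det M_\lambda$.

Altogether $\dot\Lambda=-\dot\tau_0/\tau_0-k$ for a constant $k$, that is, $e^{-\Lambda(\lambda)}=\lambda^k\tau_0(\lambda)/\tau_0(1)$. Both $e^{-\Lambda}$ and $\tau_0$ are single-valued around the unit circle, so $k\in\Z$.

Next we pass from hooks to straight steps. The difference $\sum_{n\neq0}L_n(\lambda^n-1)-\Lambda(\lambda)$ equals $\Delta(\lambda)-\Delta(1)$, where
\[
\Delta(\lambda)=\sum_{j\ge1}\frac1j\tr\bigl(T_\lambda^j-H_\lambda^j\bigr)
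=\int_0^1\tr\bigl(V_\lambda(I-H_\lambda-sV_\lambda)^{-1}\bigr)\rmd s
=-\log\det\bigl(I-G_\lambda(B,B)V_\lambda\bigr).
\]
This proves the first identity of the theorem.

That identity continues $\exp(-\sum_{n>0}L_n\lambda^n)$ from the unit disc to an entire function, whose zeros are those of $\tau$ in $|\lambda|>1$. By Lemma \ref{lem:minors} this function has order zero, so Hadamard's theorem identifies it with $\prod_{|\mu|>1}(1-\lambda/\mu)$. Taking logarithms gives $L_n$ for $n>0$. Negative $n$ follow in the same way in the variable $1/\lambda$.
\end{proof}

\appendix
\section{Theta functions}\label{sec:theta}

We collect the facts used above; see \cite[Chapter VI]{FK} and \cite{Fay}. Consider a connected compact Riemann surface of genus $\mathfrak g$ with a canonical homology basis. The holomorphic differentials are normalized by $\int_{\mathfrak a_j}\omega_k=\one_{\{j=k\}}$, and $\Omega_{jk}=\int_{\mathfrak b_j}\omega_k$. Divisor classes of degree zero are identified with points of $\C^{\mathfrak g}/(\Z^{\mathfrak g}+\Omega\Z^{\mathfrak g})$ by the Abel map.

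The theta function
\[
\vartheta(\zeta)=\sum_{m\in\Z^{\mathfrak g}}e^{\pi im\cdot\Omega m+2\pi im\cdot\zeta},
\]
which is $1$ in genus zero, is even and is bounded by $\exp(O(1+|\mathrm{Im}\,\zeta|^2))$. It satisfies
\begin{equation}\label{eq:quasi}
\vartheta(\zeta+\Omega m+k)=e^{-\pi im\cdot\Omega m-2\pi im\cdot\zeta}\,\vartheta(\zeta)\qquad\text{for }m,k\in\Z^{\mathfrak g}.
\end{equation}
For real characteristics $\xi,\eta$ one sets
\begin{equation}\label{eq:char}
\vartheta[\xi,\eta](\zeta)=e^{\pi i\xi\cdot\Omega\xi+2\pi i\xi\cdot(\zeta+\eta)}\,\vartheta(\zeta+\Omega\xi+\eta).
\end{equation}
Shifting $\xi$ and $\eta$ by integer vectors multiplies this by a constant of modulus one.

\emph{Riemann's theorem} provides a divisor class $\kappa$ of degree $\mathfrak g-1$ with two properties. First, a divisor $N$ of degree $\mathfrak g-1$ has $h^0(N)>0$ if and only if $\vartheta(\kappa-N)=0$. Second, if $\vartheta(e)\neq0$, then the zero divisor of $p\mapsto\vartheta(e+\int_q^p\vec\omega)$ is the unique effective divisor in the class $\kappa+q-e$.

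The \emph{prime form} $E(p,q)$ is holomorphic on the universal cover. It vanishes, to first order, only when $p$ and $q$ lie over the same point. Up to factors independent of $q$, it has the same multipliers in $p$ as $\vartheta(\int_q^p\vec\omega)$. For $\vartheta(e)\neq0$, \emph{Fay's identity} \cite[Corollary 2.19]{Fay} states that
\begin{equation}\label{eq:fay}
\det\left(\frac{\vartheta(e+\int_{q_j}^{p_i}\vec\omega)}{\vartheta(e)E(p_i,q_j)}\right)_{i,j}
=\frac{\vartheta\bigl(e+\sum_i\int_{q_i}^{p_i}\vec\omega\bigr)}{\vartheta(e)}\;
\frac{\prod_{i<j}E(p_i,p_j)E(q_j,q_i)}{\prod_{i,j}E(p_i,q_j)}.
\end{equation}

\end{document}
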